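\documentclass[10pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2cm]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cK}{\mathcal{K}}
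\newcommand{\cX}{\mathcal{X}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\avg}[1]{\langle #1\rangle}
\newcommand{\hs}[1]{\lVert #1\rVert_{\mathrm{HS}}}
\newcommand{\tn}[1]{\lvert\!\lvert\!\lvert #1\rvert\!\rvert\!\rvert}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\spec}{Spec}
\DeclareMathOperator{\lev}{lev}
\let\Re\relax\DeclareMathOperator{\Re}{Re}
\let\Im\relax\DeclareMathOperator{\Im}{Im}

\title{Local universality at the spectral singularity\\ for arbitrary block variance profiles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The density of states of a Hermitian random matrix with a $K\times K$-block variance profile can diverge like $|E|^{-(\ell-1)/(\ell+1)}$ at the origin. Ebke and Kr\"uger computed the microscopic one-point function at this singularity for complex Gaussian entries and $K\le3$. We prove that the entire eigenvalue process converges on the scale $N^{-(\ell+1)/2}$, together with all its correlation functions. This holds for every $K$, every profile that produces no atom at the origin, and all real or complex entry distributions with bounded moments. The limit is the inverse spectrum of an explicit random compact operator and does not depend on the entry distributions. In the complex case we give an integral formula for the one-point function. We also show that the zero pattern of the profile determines the limit, up to dilation, if and only if an associated graph has a single longest path up to reflection. This condition holds for the singular profiles treated by Ebke and Kr\"uger, whose limits we prove to be determinantal, and it can fail from $K=4$ on.
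\end{abstract}

\noindent\textbf{Keywords and phrases:} Wigner-type matrix; spectral singularity; universality; smallest singular value; determinantal point process.\par
\noindent\textbf{Mathematics Subject Classification (2020):} Primary: 60B20; Secondary: 60G55; 15B52.

\section{Introduction}

The local eigenvalue statistics of a large random matrix are expected to depend on its symmetry class and on the shape of the limiting density at the point of observation, but not on the law of its entries. For Wigner-type matrices, whose entries are independent with position dependent variances, this picture is well established when all variances are comparable. One finds sine statistics in the bulk \cite{AEK17}, Airy statistics at the edges \cite{AEKS} and Pearcey statistics at the cusps \cite{EKS}.

New behaviour appears when whole blocks of the matrix vanish. Let $H$ consist of $K\times K$ blocks of size $N$, with entries of variance $s_{ij}/N$ in the block $(i,j)$. Kr\"uger and Renfrew \cite{KR} showed that the limiting spectral measure either has an atom at the origin or has a density of order $|E|^{-(\ell-1)/(\ell+1)}$ there. The integer $\ell$ counts the vertices on a longest path in a directed graph that is read off from the zero pattern of $S=(s_{ij})$. Related results on the global density are in \cite{Kol,Kar}. It was conjectured in \cite{KR} that the smallest singular value of $H$ is of order $N^{-(\ell+1)/2}$.

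Ebke and Kr\"uger \cite{EK} asked for a classification of the local universality classes at these singularities. They also obtained the only microscopic result for this problem that we know of. For complex Gaussian entries and $K=2,3$ they computed the limit of the expected trace of the resolvent on the scale $N^{-(\ell+1)/2}$ by the supersymmetric method. They found that the positive entries of $S$ affect it only through a dilation. For $K=2$ they conjectured that the limit agrees with that of $B^*A^{-1}B$, where $A$ is a GUE and $B$ a Ginibre matrix. Larger $K$, higher correlation functions, the real symmetry class and non-Gaussian entries are not covered there.

In this paper we remove these four restrictions simultaneously. The limit of the rescaled eigenvalue process is the inverse spectrum of a random compact operator. This operator is a weighted sum over the longest paths of the graph, with a sine or a hard edge process at each vertex and an infinite Gaussian matrix on each edge. Both conjectures just mentioned follow. In the complex case we extend the formulas of \cite{EK} to all $K$, and we determine exactly for which zero patterns the values of the positive variances are irrelevant. For each $\ell\ge2$ these patterns give $\lceil\ell/2\rceil+1$ distinct classes. For all other patterns the limit does depend on the values.

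The proof expands $H^{-1}$ over paths and reduces the problem to the fully indecomposable blocks of $H$. These may still contain zero blocks, so we prove the required universality for them. Here we rely on the local law of \cite{AEK14} and on the fixed energy universality of Dyson Brownian motion \cite{LSY}, and we borrow three ideas. Eigenvector overlaps are controlled by traces of two resolvents, as in \cite{CES,ER}. Such bounds allow one to add a small Gaussian component, as in \cite{XYYY,YY}. Small singular values are found by sampling rows of the inverse, as in \cite{TV}. A description of the classical hard edge by a (different) random compact operator is due to Ram\'irez and Rider \cite{RR}. For the explicit formulas we use a variant of the finite $N$ representation of \cite{EK}, in which we evaluate the integrals responsible for the degenerate saddle exactly. The determinantal structure comes from a lemma of Forrester, Ipsen and Liu \cite{FIL}. Kernels at the origin for related matrix products were found in \cite{KZ,FIL}.

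Section~\ref{sec:results} contains the model and the results. The indecomposable blocks are treated in Section~\ref{sec:blocks} and assembled in Section~\ref{sec:inverse}. In Section~\ref{sec:integral} we derive the integral formula, and in Section~\ref{sec:classes} we study how the limit depends on $S$.

\section{Main Results}\label{sec:results}

Fix a symmetric $K\times K$-matrix $S=(s_{ij})$ with non-negative entries, and divide $\{1,\dots,KN\}$ into $K$ batches of size $N$. Let $H=(h_{ab})$ be Hermitian with entries that are independent up to symmetry. For $a$ in batch $i$ and $b$ in batch $j$ we assume
\begin{equation}\label{eq:model}
\E h_{ab}=0,\qquad \E|h_{ab}|^2=\frac{s_{ij}}N,\qquad \E|\sqrt N h_{ab}|^q\le C_q\quad\text{for all }q\in\N.
\end{equation}
Either $H$ is real ($\beta=1$), or $\E h_{ab}^2=0$ for $a\ne b$ ($\beta=2$). The entries need not be identically distributed and may be discrete. The model of \cite{EK} is the Gaussian case with $\beta=2$. Throughout, $S$ has \emph{support}, which means that $s_{i\pi(i)}>0$ for all $i$ and some permutation $\pi$. This is equivalent to the absence of an atom at the origin \cite{KR}.

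\paragraph{The graph of $S$.}
A non-negative $k\times k$-matrix is \emph{fully indecomposable} if it has no vanishing $p\times q$-submatrix with $p+q\ge k$. The normal form in \cite[Section~2]{KR} provides a partition $(C_\alpha)_{\alpha\in V}$ of $\{1,\dots,K\}$ and an involution $\alpha\mapsto\hat\alpha$ of $V$ with two properties. First, each submatrix $S_{C_\alpha C_{\hat\alpha}}$ is square and fully indecomposable. Second, the directed graph on $V$ with edges
\[
\alpha\to\gamma\quad\Longleftrightarrow\quad \alpha\ne\gamma\ \text{ and }\ S_{C_\alpha C_{\hat\gamma}}\ne0
\]
is acyclic. We write $\ell$ for the largest number of vertices on a directed path. This is the integer $\ell$ of \cite{EK}.

The \emph{reflection} of an edge $e=(\alpha\to\gamma)$ is the edge $\hat e=(\hat\gamma\to\hat\alpha)$. In the same way each path $\fp$ has a reflection $\hat\fp$. Vertices, edges and paths that equal their reflections are called \emph{self-dual}. A vertex or edge is \emph{critical} if it lies on a longest path. A critical vertex $\alpha$ has the same position $\lev(\alpha)\in\{1,\dots,\ell\}$ on all longest paths through it, and $\lev(\hat\alpha)=\ell+1-\lev(\alpha)$. Let $V_j$ be the set of critical vertices of level $j$.

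By \cite{SK} there are $d_1,\dots,d_K>0$ such that $(d_is_{ij}d_j)_{i\in C_\alpha,j\in C_{\hat\alpha}}$ is doubly stochastic for every $\alpha$. They are unique up to multiplying by a constant on $C_\alpha$ and by its inverse on $C_{\hat\alpha}$, for $\alpha\ne\hat\alpha$. For critical edges $\alpha\to\gamma$ and for $\alpha\in V_\ell$, respectively, we define the weights
\begin{equation}\label{eq:weights}
c_{\alpha\gamma}:=\sum_{i\in C_\alpha}\sum_{j\in C_{\hat\gamma}}d_is_{ij}d_j,\qquad c_\alpha:=\sum_{i\in C_\alpha}d_i .
\end{equation}
We set $c_{\alpha\gamma}:=0$ for all other pairs. A longest path $\fp=(\alpha_1\to\dots\to\alpha_\ell)$ has the weight
\[
\omega_\fp:=\big(c_{\hat\alpha_1}c_{\alpha_1\alpha_2}\cdots c_{\alpha_{\ell-1}\alpha_\ell}c_{\alpha_\ell}\big)^{1/2}=\omega_{\hat\fp},
\]
which does not depend on the choice of the $d_i$.

\paragraph{The limit operator.}
By the \emph{sine process} we mean the bulk limit of the GOE ($\beta=1$) or GUE ($\beta=2$), with intensity $1/\pi$. The \emph{hard edge process} is the limit, as $p\to\infty$, of $\sqrt p$ times the singular values of a $p\times p$-matrix of real ($\beta=1$) or complex ($\beta=2$) standard Gaussians \cite{For,RR}. Its points are strictly positive. We list points by increasing modulus and attach the following objects to the critical vertices and edges.
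\begin{itemize}
\item A self-dual vertex $\alpha$ carries a sine process $(x^\alpha_j)_{j\ge1}$. A pair $\alpha\ne\hat\alpha$ carries one hard edge process $(x_j^\alpha)=(x_j^{\hat\alpha})$.
\item A self-dual edge $e$ carries an infinite GOE or GUE matrix $\cG_e$ with off-diagonal variance $1$. A pair $e\ne\hat e$ carries one infinite matrix $\cG_e=\cG_{\hat e}^*$ of i.i.d.\ real or complex standard Gaussians.
\end{itemize}
Apart from these identifications all objects are independent. With $\cD^L_\alpha:=\diag(\mathbf 1(|x_j^\alpha|\le L)/x_j^\alpha)$ we define the self-adjoint finite rank operator
\begin{equation}\label{eq:T}
T^L:=\sum_{\fp=(\alpha_1\to\dots\to\alpha_\ell)}\omega_\fp\;E_{\hat\alpha_1\alpha_\ell}\otimes\cD^L_{\alpha_1}\cG_{\alpha_1\alpha_2}\cD^L_{\alpha_2}\cdots\cG_{\alpha_{\ell-1}\alpha_\ell}\cD^L_{\alpha_\ell}
\qquad\text{on }\C^{V_\ell}\otimes l^2(\N).
\end{equation}
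The sum runs over all longest paths, and the $E_{\alpha\gamma}$ are the matrix units. Our main theorem is proved in Sections~\ref{sec:blocks} and~\ref{sec:inverse}. Eigenvalues are always counted with multiplicity.

\begin{theorem}\label{thm:main}
Let $K\in\N$ and $\beta\in\{1,2\}$, let $S$ have support and let $H$ satisfy \eqref{eq:model}. As $L\to\infty$, the operators $T^L$ converge in probability in Hilbert--Schmidt norm to an operator $T$, which is almost surely non-zero. As $N\to\infty$,
\begin{equation}\label{eq:pp}
\sum_{\lambda\in\spec(H)}\delta_{N^{(\ell+1)/2}\lambda}\ \longrightarrow\ \cX_S:=\sum_{\mu\in\spec(T)\setminus\{0\}}\delta_{1/\mu}
\end{equation}
in distribution, and the correlation measures of every order converge vaguely. If $\ell\ge2$, then $T$ is of trace class and, for $\Im\zeta>0$,
\begin{equation}\label{eq:F}
F_N(\zeta):=\frac1{N^{(\ell+1)/2}}\Tr\frac1{H-N^{-(\ell+1)/2}\zeta}\ \longrightarrow\ \Tr\frac{T}{1-\zeta T}
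\end{equation}
in distribution and with all moments.
\end{theorem}

Thus the limit depends only on $\beta$ and on the weighted critical graph. The next corollary settles the conjectures from \cite{KR} and \cite{EK} that were quoted in the introduction.

\begin{corollary}\label{cor}
(i) The smallest singular value of $H$, multiplied by $N^{(\ell+1)/2}$, converges in distribution to the random variable $\|T\|^{-1}\in(0,\infty)$.

(ii) Let $A$ be a GUE matrix and $B$ an independent complex Ginibre matrix, both of size $N$ and with entries of variance $1/N$. Then the eigenvalue process of $N^{3/2}B^*A^{-1}B$ converges to $\cX_S$ with $\beta=2$ and $S=\left(\begin{smallmatrix}1&1\\1&0\end{smallmatrix}\right)$, in the same senses as in \eqref{eq:pp}.
\end{corollary}

\paragraph{Explicit formulas.}
For the rest of this section let $\beta=2$ and $\ell\ge2$. We choose the $d_i$ such that $c_\alpha=1$ for all $\alpha\in V_\ell$. Let $\cF$ be the set of self-dual critical vertices. Let $\cI$ consist of all critical vertices of level below $\frac{\ell+1}2$, together with one vertex from each pair $\alpha\ne\hat\alpha$ of level $\frac{\ell+1}2$. For $v,w\in(\C\setminus\{0\})^\cI$, $t,t'\in\C$ and $\alpha,\gamma\in\cI$ we put
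\begin{align*}
\theta_\alpha(v,t)&:=\frac1{v_\alpha}\Big(t\,\mathbf 1(\alpha\in V_1)+\sum_{\iota\in\cI}c_{\iota\alpha}v_\iota\Big),\\
J_t(v)&:=\sum_{\alpha\in\cI}\theta_\alpha(v,t)+\frac12\sum_{\alpha,\gamma\in\cI}c_{\alpha\hat\gamma}v_\alpha v_\gamma+\sum_{\alpha\in\cI,\,\nu\in\cF}c_{\alpha\nu}v_\alpha,\\
M_{\alpha\gamma}&:=\delta_{\alpha\gamma}\big(\theta_\alpha(v,t)+\theta_\alpha(w,t')\big)-c_{\alpha\gamma}\frac{v_\alpha}{v_\gamma}-c_{\gamma\alpha}\frac{w_\gamma}{w_\alpha}+c_{\alpha\hat\gamma}v_\alpha w_\gamma .
\end{align*}
For $\Im\zeta>0$ and $\zeta'\in\C$ we set $t=-\ii\zeta$, $t'=-\ii\zeta'$ and define
\begin{equation}\label{eq:Z}
Z(\zeta,\zeta'):=\int_{(0,\infty)^\cI}\oint_{|w_\alpha|=1}\ee^{-J_t(v)+J_{t'}(w)}\det M\,\prod_{\alpha\in\cI}\frac{\dd w_\alpha}{2\pi\ii w_\alpha}\frac{\dd v_\alpha}{v_\alpha}.
\end{equation}
The following theorem is proved in Section~\ref{sec:integral}.

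\begin{theorem}\label{thm:formula}
Let $\beta=2$ and $\ell\ge2$. For every $H$ as in Theorem~\ref{thm:main} and $\Im\zeta>0$,
\begin{equation}\label{eq:mean}
\lim_{N\to\infty}\E F_N(\zeta)=\partial_\zeta Z(\zeta,\zeta')\big|_{\zeta'=\zeta}.
\end{equation}
The function $Z$ continues analytically in $\zeta$ across $\R\setminus\{0\}$. The one-point function of $\cX_S$ at $x\ne0$ is $\frac1\pi\Im\partial_\zeta Z(\zeta,x)|_{\zeta=x}$.
\end{theorem}

\begin{remark}
Suppose that there is only one longest path and that all weights are $1$. With $m=\lfloor\ell/2\rfloor$ we have
\[
J_t(v)=\frac t{v_1}+\frac{v_1}{v_2}+\dots+\frac{v_{m-1}}{v_m}+\begin{cases}v_m^2/2,&\ell\text{ even},\\ v_m,&\ell\text{ odd}.\end{cases}
\]
For $\ell=2$ let $f_j=\int_0^\infty v^{j-1}\ee^{-J_t(v)}\dd v$ and $g_j=\frac1{2\pi\ii}\oint w^{j-1}\ee^{J_{t'}(w)}\dd w$. Integration by parts gives $Z=f_2g_0+f_1g_1+f_0g_2$, so \eqref{eq:mean} equals $\ii(f_1g_0+f_0g_1+f_{-1}g_2)$. These are the three products of Meijer $G$ and hypergeometric functions in \cite[Theorem~2.2]{EK}. For $\ell=3$,
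\[
Z=2\sqrt t\,K_1(2\sqrt t)I_0(2\sqrt{t'})+2\sqrt{t'}\,K_0(2\sqrt t)I_1(2\sqrt{t'}),
\]
and \eqref{eq:mean} equals $2\ii(K_0I_0+K_1I_1)(2\sqrt{-\ii\zeta})$, the second formula of that theorem. The scale factors $s_{12}/\sqrt{s_{11}}$ and $s_{13}\sqrt{s_{22}}/s_{12}$ found there are the values of $1/\omega_\fp$.
\end{remark}

Our last result, proved in Section~\ref{sec:classes}, shows how far the insensitivity to the values of the variances extends.

\begin{theorem}\label{thm:classes}
Let $\beta=2$ and $\ell\ge2$.
\begin{enumerate}
\item[(i)] If the graph has only one longest path, then $\cX_S$ is determinantal with kernel
\[
\cK(x,y)=\frac{\Im Z(y,x)}{\pi(y-x)},\qquad x,y\in\R\setminus\{0\}.
\]
\item[(ii)] All profiles with the zero pattern of $S$ have the same limit process up to dilation if and only if the graph has only one longest path $\fp$ up to reflection.
\item[(iii)] If the condition in (ii) holds, then the law of $\cX_S$ dilated by $\omega_\fp$ depends only on $(\ell,|\cI|)$. The values of $|\cI|$ that occur are $\lfloor\ell/2\rfloor,\dots,\ell$, and no two of the resulting processes are dilations of each other.
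\end{enumerate}
\end{theorem}

\begin{remark}
Part (i) applies to both singular profiles of \cite{EK} and gives all their correlation functions. The condition in (ii) fails for the irreducible zero pattern
\[
\begin{pmatrix}*&*&*&0\\ *&0&0&*\\ *&0&0&0\\ 0&*&0&0\end{pmatrix}.
\]
Here $\ell=2$ and the longest paths are $\{1\}\to\{3\}$, $\{1\}\to\{4\}$ and $\{2\}\to\{3\}$. We do not decide when two different weighted graphs that violate the condition give the same process, and we have no analogue of Theorems~\ref{thm:formula} and~\ref{thm:classes} for $\beta=1$.
\end{remark}

\section{Fully Indecomposable Blocks}\label{sec:blocks}

In this section $X$ is an almost surely invertible $n\times n$-matrix, $n=kN$, with entries as in \eqref{eq:model}. Its $k\times k$ profile is doubly stochastic and fully indecomposable. Either $X$ is Hermitian, or all its entries are independent, which we call the non-Hermitian case. We write the spectral or singular value decomposition, respectively, as
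\[
X=\frac1n\sum_jx_ju_jv_j^*,\qquad |x_1|\le|x_2|\le\dots,\qquad D:=\frac1nX^{-1}=\sum_j\frac1{x_j}v_ju_j^* .
\]
The vectors are real if $\beta=1$, and $u_j=v_j$ in the Hermitian case. Let $D^{\le L}$ and $D^{>L}$ be the parts of $D$ with $|x_j|\le L$ and $|x_j|>L$. Let $P_i$ be the projection onto batch $i$, and set
\begin{equation}\label{eq:tn}
\tn Y:=\hs Y+\sum_i|\Tr P_iY|\quad\text{(Hermitian case)},\qquad \tn Y:=\hs Y\quad\text{(non-Hermitian case)}.
\end{equation}

\begin{proposition}\label{prop:block}
\begin{enumerate}
\item[(i)] The points $(x_j)$ converge in distribution to the sine process in the Hermitian case, and to the hard edge process in the non-Hermitian case.
\item[(ii)] Fix $L$. Uniformly over $|x_j|,|x_{j'}|\le L$ we have $u_j^*P_iu_{j'}-\delta_{jj'}/k\to0$ and $\|u_j\|_\infty\to0$ in probability. The same holds for the $v_j$.
\item[(iii)] $\lim_{L\to\infty}\limsup_{N\to\infty}\Prob(\tn{D^{>L}}>\eps)=0$ for every $\eps>0$.
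\item[(iv)] All moments of $\#\{j:|x_j|\le1\}$ and of $\tn{D^{>1}}$ are bounded in $N$. Moreover, $\limsup_N\E\#\{j:|x_j|\le L\}\le CL$ for $L\ge1$.
\end{enumerate}
\end{proposition}

\subsection{Resolvent estimates}

In the non-Hermitian case let $W=\left(\begin{smallmatrix}0&X\\X^*&0\end{smallmatrix}\right)$. In the Hermitian case let $W$ be any of the matrices
\[
W_t:=\sqrt{1-t}\,X+\sqrt t\,W^{\rm G},\qquad 0\le t\le t_*:=N^{-19/20}.
\]
Here $W^{\rm G}$ is an independent GOE or GUE matrix, normalized so that the variances in each row sum to $1$. All estimates are uniform in $t$.

Let $\sigma$ be the block profile of $W$, taken at $t=0$ in the Hermitian case. Fully indecomposable matrices and their products are primitive. Hence all eigenvalues of $\sigma$ lie in $(-1,1)$, except for a simple eigenvalue $1$ and, in the non-Hermitian case, a simple eigenvalue $-1$ with eigenvector $(1,\dots,1,-1,\dots,-1)$. Choose real orthonormal eigenvectors $f$ for the eigenvalues in $(-1,1)$. Let $\cA$ be the set of the traceless matrices $A=\sum_if_iP_i$, and let $\lambda_A$ be the eigenvalue belonging to $A$. We write
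\[
G(z):=(W-z)^{-1},\qquad\avg Y:=N^{-1}\Tr Y,\qquad g_i(z):=\avg{G(z)P_i},\qquad g=(g_i)_i,
\]
and $m(z)$ for the Stieltjes transform of the semicircle law. The notation $\xi\prec\Upsilon$ means $\Prob(|\xi|>N^\eps\Upsilon)\le N^{-q}$ for all $\eps,q>0$ and large $N$. When we take expectations of such bounds, the quantities involved are deterministically bounded by a power of $N$.

The local law \cite[Theorem~1.1]{AEK14} applies to Hermitian matrices with independent centred entries and bounded normalized moments. It requires a doubly stochastic variance matrix with spectrum in $\{-1,1\}\cup[-\rho,\rho]$ for a fixed $\rho<1$. Our $W$ satisfies this, with variances $O(1/N)$, and the conclusion is
\begin{equation}\label{eq:ll}
\max_{a,b}|G_{ab}(z)-m(z)\delta_{ab}|\prec(N\Im z)^{-1/2},\qquad |z|\le10,\quad\Im z\ge N^{-1+\eps}.
\end{equation}
By the Ward identity $\sum_b|G_{ab}|^2=\Im G_{aa}/\Im z$, the quantity $\max_{a,b}|G_{ab}|$ grows at most in proportion to $1/\Im z$ as $\Im z$ decreases. Therefore
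\begin{equation}\label{eq:Gbound}
G_{ab}(z)\prec1\qquad\text{for }|z|\le10,\quad|\Im z|\ge c/N.
\end{equation}
In particular, eigenvectors with eigenvalues in $[-1,1]$ have entries $O_\prec(N^{-1/2})$. We also use the dyadic bound
\begin{equation}\label{eq:dyadic}
(W^2+\eta^2)^{-1/2}\le C+C\sum_{j\ge0:\,2^j\eta\le1}\Im G(\ii2^j\eta),\qquad 0<\eta\le1.
\end{equation}
Together with \eqref{eq:Gbound} it gives $\avg{|G(\zeta/n)|}\prec1$ for fixed $\zeta\notin\R$.

Finally we need the usual expansion formula. Let $\partial_{ab}$ be the derivative in $w_{ab}$ with all other entries, including $w_{ba}$, held fixed, and let $i(a)$ be the batch of $a$. Let the $f_{ab}$ be smooth functions of resolvent entries whose first and second derivatives are $O_\prec(\Upsilon)$ as a consequence of \eqref{eq:Gbound}. Taylor expansion in $w_{ab}$ gives
\begin{equation}\label{eq:cum}
\sum_{a,b}\E[w_{ab}f_{ab}]=\sum_{a,b}\frac{\sigma_{i(a)i(b)}}N\,\E\big[(\partial_{ba}+\mathbf 1_{\beta=1}\partial_{ab})f_{ab}\big]+O(N^{1/2+\eps}\Upsilon).
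\end{equation}
The error contains the third moments, the corrections for $a=b$ and the corrections $O(t/N)$ to the variances. For the Taylor remainder, note that \eqref{eq:Gbound} persists when $w_{ab}$ and $w_{ba}$ are multiplied by a number in $[0,1]$. This follows from a resolvent expansion, since $w_{ab}\prec N^{-1/2}$.

\begin{lemma}\label{lem:sce}
Let $z=\ii\eta$ with $c/N\le\eta\le1$, and let $\Delta_i:=1+zg_i+g_i(\sigma g)_i$. For every fixed polynomial $\varphi$ in $g$ and $\bar g$,
\begin{equation}\label{eq:sce}
|\E[\Delta_i\varphi]|\le C\,\E\Big[|g|\Big(\frac{|\varphi|}{N\eta}+\frac{|\nabla\varphi|}{(N\eta)^2}\Big)\Big]+O(N^{-1/2+\eps}).
\end{equation}
Moreover, $\E|g_i(\ii\eta)-m(\ii\eta)|^2\prec N^{-1/2}$ if $\eta_*\le|\eta|\le1$, where $\eta_*:=N^{-3/4}$.
\end{lemma}

\begin{proof}
Apply \eqref{eq:cum} to $(1+zg_i)\varphi=N^{-1}\sum_{i(a)=i}\sum_bw_{ab}G_{ba}\varphi$, with $\Upsilon=1/N$. The derivative $\partial_{ba}G_{ba}=-G_{bb}G_{aa}$ produces $-g_i(\sigma g)_i\varphi$. The derivative $\partial_{ab}G_{ba}=-G_{ba}^2$ contributes at most $CN^{-2}\hs G^2|\varphi|$. The derivatives of $\varphi$ contribute at most $CN^{-3}\eta^{-1}\hs G^2|\nabla\varphi|$. Since $\hs G^2\le CN|g|/\eta$, this proves \eqref{eq:sce}.

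For $\eta\ge\eta_*$ the choice $\varphi=\overline{\Delta_i}$ gives $\E|\Delta_i|^2\prec N^{-1/2}$. By \eqref{eq:ll} and $1+zm+m^2=0$,
\[
\Delta=-m^{-1}(1-m^2\sigma)(g-m)+O_\prec(N^{-1/4}).
\]
On the imaginary axis $m^2\in(-1,0)$. So $1-m^2\sigma$ has a uniformly bounded inverse, except on an eigenvector of $\sigma$ with eigenvalue $-1$. Such an eigenvector exists only in the non-Hermitian case. There $g-m$ is orthogonal to it, because the two diagonal $n\times n$-blocks of $G$ have the same trace. Negative $\eta$ follows by conjugation.
\end{proof}

\begin{lemma}\label{lem:que}
Let $A\in\cA$ and $\Pi:=\mathbf 1(|W|\le\eta_*)$, and fix $\zeta\notin\R$. Then
\[
\E\hs{\Pi A\Pi}^2\prec N^{-1/4},\qquad\E|\avg{G(\zeta/n)A}|^2\prec N^{-1/6}.
\]
\end{lemma}

\begin{proof}
Put $\Lambda:=(W^2+\eta_*^2)^{-1/2}$ and $\Phi:=\E\avg{\Lambda A\Lambda A}$. Let $z_1,z_2$ be imaginary with $\eta_*\le|z_l|\le1$, and write $G_l=G(z_l)$, $m_l=m(z_l)$ and $R=G_1AG_2$. Since $|G_l|\le\Lambda$, the Cauchy--Schwarz inequality in the eigenbasis of $W$ gives
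\begin{equation}\label{eq:cs}
|\avg{RP_i}|^2\le\avg{\Lambda A\Lambda A}\avg{\Lambda^2},\qquad\hs R^2\le N\eta_*^{-2}\avg{\Lambda A\Lambda A}.
\end{equation}
Also $\avg{\Lambda^2}\prec1/\eta_*$, and $R_{ab}\prec1/\eta_*$ by the Ward identity. Now \eqref{eq:cum} with $\Upsilon=1/(N\eta_*)$ yields
\[
\E\avg{WRA}=-\sum_{i,i'}\sigma_{ii'}f_i\,\E\big[g_{i'}(z_1)\avg{RP_i}+\avg{RP_{i'}}g_i(z_2)\big]+O\big(N^{-2}\,\E[\hs\Lambda\hs R]+N^{1/4+\eps}\big).
\]
The first error term accounts for the additional derivative when $\beta=1$. We replace $g_i(z_l)$ by $m_l$ using Lemma~\ref{lem:sce} and \eqref{eq:cs}, and obtain
\[
\E\avg{WRA}=-(m_1+\lambda_Am_2)\E\avg{RA}+O_\prec(N^{1/8}\Phi^{1/2}+N^{1/4}).
\]
Combined with the identity $G_1=m_1-m_1(W+m_1)G_1$, this gives
\[
(1-\lambda_Am_1m_2)\,\E\avg{G_1AG_2A}=m_1\E\avg{AG_2A}+O_\prec(N^{1/8}\Phi^{1/2}+N^{1/4}).
\]
The prefactor is at least $1-|\lambda_A|$ in modulus. Taking both signs of $z_1$ and $z_2$, we get $\E\avg{\Im G_1A\Im G_2A}\prec N^{1/8}\Phi^{1/2}+N^{1/4}$. The trace $\avg{YAY'A}$ is monotone in $Y,Y'\ge0$, so by \eqref{eq:dyadic} the same bound holds for $\Phi$. Hence $\Phi\prec N^{1/4}$, and
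\[
\E\hs{\Pi A\Pi}^2\le2\eta_*^2N\Phi\prec N^{-1/4}.
\]

For the second claim let $\eta_0=N^{-5/6}$ and $Y=G(\zeta/n)-G(\ii\eta_0)$. By \eqref{eq:ll} we have $\avg{G(\ii\eta_0)A}\prec N^{-1/12}$. Next, $|\avg{Y(1-\Pi)A}|\le C\eta_0\avg{\Lambda^2}\prec N^{-1/12}$. Finally, $|\avg{Y\Pi A}|\le\avg{|Y|}\,\|\Pi A\Pi\|\prec\|\Pi A\Pi\|$ by \eqref{eq:dyadic}.
\end{proof}

In the Hermitian case $P_i-1/k$ lies in the span of $\cA$. In the non-Hermitian case the same is true for $(P_i-1/k)\oplus0$ and $0\oplus(P_i-1/k)$. Moreover $\Pi=\Pi_u\oplus\Pi_v$ in that case, where the summands project onto the $u_j$ and the $v_j$ with $x_j\le n\eta_*$. Thus Lemma~\ref{lem:que} and \eqref{eq:Gbound} prove Proposition~\ref{prop:block}(ii).

The next lemma loses no factor $N^\eps$. Let $\fg(\zeta)$ be the normalized trace of $G(\zeta/n)$, that is, the average of the $g_i(\zeta/n)$.

\begin{lemma}\label{lem:mom}
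For $y\ge1$ and $q\in\N$ we have $\E|g_i(\ii y/n)-\fg(\ii y)|^q\to0$ and $\limsup_N\E|\fg(\ii y)-\ii|^{2q}\le C_q/y$.
\end{lemma}

\begin{proof}
The difference $g_i-\fg$ is a linear combination of the $\avg{GA}$ with $A\in\cA$, and it is $O_\prec(1)$. So the first claim follows from Lemma~\ref{lem:que}. Consequently $\Delta_i-(1+\fg^2)\to0$ in every $L^q$, at a polynomial rate. Now \eqref{eq:sce} with $\varphi=(1+\fg^2)^{q-1}(1+\bar\fg^2)^q$ gives
\[
\E|1+\fg^2|^{2q}\le\frac Cy\,\E(1+|\fg|)^{4q-1}+o(1)\le\frac12\E|1+\fg^2|^{2q}+\frac{C'}y+o(1).
\]
Since $\Im\fg>0$, we have $|\fg-\ii|\le|1+\fg^2|$.
\end{proof}

\subsection{The Hermitian case}

We prove Proposition~\ref{prop:block}(i) for Hermitian $X$. We use the following result \cite[Theorem~2.2 and the remark after it]{LSY}. Let $X_0$ be a deterministic Hermitian matrix with $\|X_0\|\le N^C$. Suppose that its Stieltjes transform $m_0$ satisfies $c\le\Im m_0(E+\ii\eta)\le C$ for $|E|\le r$ and $\eta_1\le\eta\le10$, where $\eta_1\ge N^{-1+\delta}$ and $r\le N^{-\delta}$. Let $N^\delta\eta_1\le t\le N^{-\delta}r^2$. Then the local correlation functions of $X_0+\sqrt tW^{\rm G}$ at the origin agree asymptotically with those of $W^{\rm G}$, once both are unfolded by their densities at the origin. The first of these densities is $\Im m_{\rm fc}/\pi$, where $m_{\rm fc}$ is the solution of $m_{\rm fc}=m_0(tm_{\rm fc})$ in the upper half plane.

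By \eqref{eq:ll}, with probability tending to one this applies to $X_0=\sqrt{1-t_*}X$ with $\eta_1=N^{-39/40}$, $r=N^{-1/4}$ and $t=t_*$. Also $m_0(t_*w)\to\ii$ uniformly for $w$ near $\ii$, so $m_{\rm fc}\to\ii$ by Rouch\'e's theorem. The sine process is determined by its correlation functions. Hence the eigenvalues of $nW_{t_*}$ converge to it in distribution.

It remains to compare $W_{t_*}$ with $X$. Let $\Psi=\Psi(W_t)$ be a smooth function of $\Im\fg(\zeta_1),\dots,\Im\fg(\zeta_p)$ with bounded derivatives. We use Gaussian integration by parts for $W^{\rm G}$, the expansion \eqref{eq:cum} for the entries of $X$, and $\sigma_{i(a)i(b)}-1/k=\sum_A\lambda_AA_{aa}A_{bb}$. This gives
\[
\frac{\dd}{\dd t}\E\Psi=-\frac1{2N}\sum_{A\in\cA}\lambda_A\sum_{a,b}A_{aa}A_{bb}\,\E\big[(\partial_{ba}+\mathbf 1_{\beta=1}\partial_{ab})\partial_{ab}\Psi\big]+O(N^{1/2+\eps}).
\]
Let $G_1,G_2$ denote resolvents at points among $\zeta_l/n$ and $\bar\zeta_l/n$. The main term is bounded by a constant times a sum of expectations of
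\[
|\avg{G_1^2A}\avg{G_1A}|,\qquad N^{-1}|\avg{G_1^2AG_1A}|,\qquad N^{-2}|\avg{G_1^2AG_2^2A}|.
\]
Since $\avg{|G_1|^2}\prec N$, the first has expectation $O_\prec(N^{11/12})$ by Lemma~\ref{lem:que}. The other two are at most $CN^{-2}\Tr(|G_1|^2A|G_2|A)$. We split both resolvents according to $1=\Pi+(1-\Pi)$ and find
\[
\Tr(|G_1|^2A|G_2|A)\le C\big(N^3\hs{\Pi A\Pi}^2+\eta_*^{-1}\Tr|G_1|^2+\eta_*^{-2}\Tr|G_2|\big).
\]
The right-hand side has expectation $O_\prec(N^{11/4})$. Altogether $|\E\Psi(W_{t_*})-\E\Psi(X)|\prec t_*N^{11/12}=N^{-1/30}$.

The random measures $\sum_j(1+x_j^2)^{-1}\delta_{x_j}$ on $\R\cup\{\infty\}$ have total mass $\Im\fg(\ii)$, so they are tight by Lemma~\ref{lem:mom}. The same holds for their analogues for $W_{t_*}$. The values $\Im\fg(\zeta)$ are continuous functionals that determine such a measure. Thus the two sequences have the same subsequential limits in distribution, which proves the claim.

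\subsection{The non-Hermitian case}

We prove Proposition~\ref{prop:block}(i) for non-Hermitian $X$ by the sampling argument of \cite{TV}. The variance profile is handled by Lemma~\ref{lem:que}. Let $p=\lfloor N^{1/100}\rfloor$, and let $\cJ$ be an independent uniformly random $p$-element subset of $\{1,\dots,n\}$. Let $r_a$ be the rows of $X^{-1}$, and let $R$ be the $p\times n$-matrix with rows $r_a$, $a\in\cJ$. By \eqref{eq:Gbound}, for $1/N\le\eta\le1$,
\begin{equation}\label{eq:rows}
\sum_{x_j\le n\eta}|v_j(a)|^2\prec\eta,\qquad\sum_{x_j>n\eta}\frac{n^2}{x_j^2}|v_j(a)|^2\prec\frac1\eta,
\end{equation}
and likewise for the $u_j$. The choice $\eta=1/N$ gives $|r_a|^2\prec n(1+x_1^{-2})$. Averaging over $\cJ$ alone, we get
\[
\E_\cJ\Big\|\frac{R^*R}{np}-D^*D\Big\|_{\rm HS}^2\le\frac1{n^3p}\sum_a|r_a|^4\prec\frac{(1+x_1^{-2})^2}p .
\]
Let $\mu_1\ge\mu_2\ge\dots$ be the eigenvalues of $R^*R/(np)$. With probability tending to one,
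\begin{equation}\label{eq:sample}
\max_j|\mu_j-x_j^{-2}|\le p^{-1/4}(1+x_1^{-2}).
\end{equation}

Let $Y$ consist of the columns of $X$ with index in $\cJ$. Let $U$ be an $n\times p$ isometry onto the orthogonal complement of the other columns, chosen as a function of those columns. Given $\cJ$, it is independent of $Y$. We have $U^*=(U^*X)X^{-1}=(U^*Y)R$. Therefore the numbers $\mu_j^{-1/2}$, $j\le p$, are $\sqrt p$ times the singular values of $\Xi:=\sqrt n\,U^*Y$.

We have $\E\hs{U^*Y}^2\le Cp^2/N$, and $\hs{R(1-\Pi_u)}^2\prec p/\eta_*$ by \eqref{eq:rows}. Hence $\|U^*(1-\Pi_u)\|\le p^{3/2}N^{-1/8+\eps}$ with probability tending to one. Together with Lemma~\ref{lem:que} and \eqref{eq:rows} this shows that
\begin{equation}\label{eq:U}
\max_i\|U^*P_iU-1/k\|\le N^{-1/10},\qquad\max_a|U^*e_a|\le N^{-1/10}
\end{equation}
with probability tending to one. We condition on $\cJ$ and on a $U$ that satisfies \eqref{eq:U}. The columns of $\Xi$ are then independent. Their covariance matrices are $1+O(N^{-1/10})$, because the profile is doubly stochastic.

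Consider a sum of independent centred vectors $Y_l\in\R^h$. Its Wasserstein $1$-distance to the Gaussian vector with the same covariance is at most $C(h\sum_l\E|Y_l|^3)^{1/3}$. Indeed, smoothing a Lipschitz test function by a Gaussian of width $\delta$ costs $C\delta\sqrt h$, and Lindeberg's replacement then costs $C\delta^{-2}\sum_l\E|Y_l|^3$. For $\Xi$, written as a sum over the entries of $Y$, we have $h=\beta p^2$ and $\sum_l\E|Y_l|^3\le Cp^2N^{-1/10}$. So $\Xi$ is within distance $O(p^{-2})$ of a standard Gaussian matrix, and $(\mu_j^{-1/2})_j$ converges to the hard edge process. Now \eqref{eq:sample} for $j=1$ shows that $x_1^{-2}$ is tight, and \eqref{eq:sample} for all $j$ proves the claim.

\subsection{Tail estimates}

We prove parts (iii) and (iv) of Proposition~\ref{prop:block}, taking $t=0$ in the Hermitian case. In both cases $\Im\fg(\ii L)=\sum_jL/(x_j^2+L^2)$, so that
\[
\#\{j:|x_j|\le L\}\le2L\Im\fg(\ii L),\qquad\hs{D^{>L}}^2\le\frac2L\Im\fg(\ii L).
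\]
In view of Lemma~\ref{lem:mom}, only the traces in \eqref{eq:tn} remain to be bounded. The function $\psi(x)=\mathbf 1(|x|>1)/x-x/(1+x^2)$ is odd and $O((1+|x|)^{-3})$, and
\[
\Tr P_iD^{>L}=\frac1k\Re g_i(\ii L/n)+\frac1L\sum_j\psi(x_j/L)\,u_j^*P_iu_j .
\]
For $L=1$ this is $O(|g_i|+\Im\fg)$, which completes the proof of (iv). By Lemma~\ref{lem:mom} the first term vanishes when $N\to\infty$ and then $L\to\infty$. For fixed $L$ the second term converges in distribution to $(kL)^{-1}\sum_x\psi(x/L)$, summed over the sine process. This follows from (i), (ii) and the bound $\sum_{|x_j|>r}|x_j|^{-3}\le2\Im\fg(\ii)/r$ for $r\ge1$. As $L\to\infty$, that sum tends in probability to $(k\pi)^{-1}\int\psi=0$, by the law of large numbers for the sine process. This proves (iii). \qed

\section{Large \texorpdfstring{$N$}{N} Limit of the Inverse}\label{sec:inverse}

In this section we prove Theorem~\ref{thm:main} and Corollary~\ref{cor}.

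\subsection{Expansion over paths}

We first replace $H$ by $\sqrt{1-\delta^2}H+\delta H'$, where $\delta=N^{-K-3}$ and $H'$ is an independent Gaussian matrix with the same profile and symmetry class. This preserves \eqref{eq:model}. It moves each rescaled eigenvalue by $O(N^{-2})$ in every $L^q$, so it affects none of the claims. Write $H_{\alpha\gamma}$ for the part of $H$ with row batches in $C_\alpha$ and column batches in $C_\gamma$. The determinant of $H_{\alpha\hat\alpha}$ is a non-zero polynomial in the independent entries, since a fully indecomposable profile has support. Hence these blocks are now almost surely invertible.

Let $d$ be the diagonal matrix that equals $d_i$ on batch $i$, and let $\widetilde H=d^{1/2}Hd^{1/2}$. Set
\[
k_\alpha:=|C_\alpha|,\qquad X_\alpha:=\widetilde H_{\alpha\hat\alpha},\qquad D_\alpha:=(k_\alpha NX_\alpha)^{-1},\qquad B_{\alpha\gamma}:=\sqrt N\,\widetilde H_{\alpha\hat\gamma}\quad\text{for }\alpha\to\gamma.
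\]
Then $X_{\hat\alpha}=X_\alpha^*$ and $B_{\hat e}=B_e^*$, and otherwise these matrices are independent. Proposition~\ref{prop:block} applies to each $X_\alpha$, with the Hermitian case occurring for $\alpha=\hat\alpha$. Since the graph is acyclic, the matrix $(\widetilde H_{\alpha\hat\gamma})_{\alpha,\gamma}$ is block triangular. Its finite Neumann series gives
\begin{equation}\label{eq:paths}
T_N:=N^{-\frac{\ell+1}2}H^{-1}=\sum_{r=1}^\ell(-1)^{r-1}N^{\frac{r-\ell}2}\sum_{\alpha_1\to\dots\to\alpha_r}k_{\alpha_1}\cdots k_{\alpha_r}\;d^{1/2}D_{\alpha_1}B_{\alpha_1\alpha_2}D_{\alpha_2}\cdots D_{\alpha_r}d^{1/2},
\end{equation}
where each summand is placed in the block $(\hat\alpha_1,\alpha_r)$. Let $\Theta_N$ be the part with $r=\ell$. It is Hermitian, because reflecting a path turns its summand into the adjoint.

A path may contain both $e$ and $\hat e$, so the factors in \eqref{eq:paths} need not be independent. This is the reason for the traces in \eqref{eq:tn}. We write $\|\cdot\|_{L^q}$ for norms of random variables.

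\begin{lemma}\label{lem:product}
Let $\alpha_1\to\dots\to\alpha_r$ be a path with edges $e_1,\dots,e_{r-1}$, where $r\ge2$. Let $Y=M_1B_{e_1}M_2\cdots B_{e_{r-1}}M_r$ with deterministic matrices $M_j$. For $q\ge2$ and deterministic $Q$ with $\|Q\|\le1$,
\[
\big\|\hs Y\big\|_{L^q}+\|\Tr QY\|_{L^q}\le C_q\,\hs{M_1}\hs{M_r}\prod_{j=2}^{r-1}\tn{M_j}.
\]
Here $\tn{M_j}$ includes the traces only if $\alpha_j$ is self-dual. The constant does not depend on the dimensions, and the same bound holds for finite sections of the $\cG_e$, with one batch per vertex.
\end{lemma}

\begin{proof}
Let $R$ be a random matrix with $\|u^*Rv\|_{L^q}\le b$ for all unit vectors $u,v$, and let $M,M'$ be deterministic. The singular value decompositions of $M$, $M'$ and $M'QM$, together with Minkowski's inequality, give
\begin{equation}\label{eq:sandwich}
\big\|\hs{MRM'}\big\|_{L^q}+\|\Tr QMRM'\|_{L^q}\le2b\,\hs M\hs{M'}.
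\end{equation}
For $R=B_e$ we may take $b=C_q$, by the Marcinkiewicz--Zygmund inequality. For $R=B_eY'B_e^*$ with $e\ne\hat e$ and deterministic $Y'$ we may take
\begin{equation}\label{eq:quad}
b=C_q\Big(\hs{Y'}+\sum_i|\Tr P_iY'|\Big).
\end{equation}
To see this we may assume $u=v$, by polarization. The coordinates of $B_e^*u$ are independent and centred, have bounded normalized moments, and have variances that depend only on the batch. So the mean of $u^*Ru$ is a bounded linear combination of the $\Tr P_iY'$. Its fluctuation is $O(\hs{Y'})$ in $L^q$, by the moment inequality for quadratic forms \cite[Lemma~B.26]{BS}.

We now use induction on $r$. If $\hat e_1$ is not among $e_2,\dots,e_{r-1}$, then $B_{e_1}$ is independent of $M'=M_2B_{e_2}\cdots M_r$. We condition on $M'$ and apply \eqref{eq:sandwich} and the induction hypothesis. The same argument works if $\hat e_{r-1}$ is not among $e_1,\dots,e_{r-2}$. This covers $r=2$.

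In the remaining case $\hat e_1=e_s$ for some $s>1$, and $\hat\alpha_r$ lies on the path. Reflecting $\alpha_{s+1}\to\dots\to\alpha_r$ gives a path from $\hat\alpha_r$ back to $\alpha_1$ with $r-1-s$ edges. Acyclicity forces $s=r-1$. Thus $Y=M_1(B_{e_1}Y'B_{e_1}^*)M_r$, where $Y'=M_2\cdots M_{r-1}$ is independent of $B_{e_1}$. We condition on $Y'$ and use \eqref{eq:sandwich} with \eqref{eq:quad}. If $r=3$, then $\alpha_2$ is self-dual and $b=C_q\tn{M_2}$. If $r>3$, the induction hypothesis bounds $\|b\|_{L^q}$.
\end{proof}

\subsection{Construction of the limit operator}

Letting $N\to\infty$ in Proposition~\ref{prop:block}(iii), and using part (i), shows that $\tn{\cD_\alpha^{L}-\cD_\alpha^{L'}}\to0$ in probability as $L,L'\to\infty$. We condition on the points, telescope, and apply Lemma~\ref{lem:product}. It follows that every summand in \eqref{eq:T} is Cauchy in probability for the Hilbert--Schmidt norm. This defines $T$.

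Let $\ell\ge2$. By Proposition~\ref{prop:block}(iv) we have $\sum_j|x_j^\alpha|^{-4/3}<\infty$ almost surely. For diagonal $M_1,M_\ell$ we can write the product in Lemma~\ref{lem:product} as $Y=|M_1|^{1/3}Y'|M_\ell|^{1/3}$, where the end factors of $Y'$ have moduli $|M_1|^{2/3}$ and $|M_\ell|^{2/3}$. We apply the lemma to $Y'$ and H\"older's inequality for Schatten norms with exponents $4,2,4$. This bounds the trace norm of $Y$ as in the lemma, with the Schatten $\frac43$-norms of $M_1,M_\ell$ in place of their Hilbert--Schmidt norms. Hence $T^L\to T$ in probability in trace norm, and in particular $\Tr T^L\to\Tr T$.

To see that $T\ne0$, fix a longest path $\fp$ and condition on everything except the variables $(\cG_e)_{11}$ for $e$ in $\fp$ or $\hat\fp$. The $(1,1)$-entry of the block $(\hat\alpha_1,\alpha_\ell)$ of $T^L$ is a polynomial of degree at most $\ell-1$ in these variables and their conjugates. Along an almost surely convergent subsequence the coefficients converge, so the same is true for $T$. The part of degree $\ell-1$ is
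\[
\sum_\fq\omega_\fq\prod_{\alpha\in\fq}\frac1{x_1^\alpha}\prod_{e\in\fq}(\cG_e)_{11},
\]
summed over the paths $\fq$ from $\alpha_1$ to $\alpha_\ell$ inside $\fp\cup\hat\fp$. Only a self-dual vertex can contribute a negative factor, and if $\fp$ has one, then every $\fq$ passes through it. So no cancellation occurs. The polynomial is non-zero, and hence almost surely does not vanish.

\subsection{Convergence in distribution}

Let $\Theta_N^L$ be obtained from $\Theta_N$ by replacing each $D_\alpha$ by $D_\alpha^{\le L}$. By Proposition~\ref{prop:block} the variables $\tn{D_\alpha}$ are tight. We condition on the $X_\alpha$ and apply Lemma~\ref{lem:product} to \eqref{eq:paths}. A term with $r=1$ contributes to the trace only if its vertex is self-dual, and then its trace is controlled by $\tn{D_\alpha}$. We find that $\hs{T_N-\Theta_N}+|\Tr(T_N-\Theta_N)|\to0$ in probability. In the same way, Proposition~\ref{prop:block}(iii) gives
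\begin{equation}\label{eq:approx}
\lim_{L\to\infty}\limsup_{N\to\infty}\Prob\big(\hs{\Theta_N-\Theta_N^L}+|\Tr(\Theta_N-\Theta_N^L)|>\eps\big)=0.
\end{equation}

Fix $L$. Let the columns of $U_\alpha$ be the vectors $u_j$ of $X_\alpha$ with $|x_j|\le L$, chosen so that the columns of $U_{\hat\alpha}$ are the corresponding $v_j$. Then $D_\alpha^{\le L}=U_{\hat\alpha}\diag(1/x_j)U_\alpha^*$, and an edge $\alpha\to\gamma$ enters $\Theta_N^L$ only through $U_\alpha^*B_{\alpha\gamma}U_{\hat\gamma}$. Given the $X_\alpha$, the entries of this matrix are linear forms in independent variables. Their coefficients are uniformly small by Proposition~\ref{prop:block}(ii). For columns $u,u'$ of $U_\alpha$ and $v,v'$ of $U_{\hat\gamma}$, the same statement shows that the covariance of $u^*B_{\alpha\gamma}v$ and $u'^*B_{\alpha\gamma}v'$ is
\[
\sum_{i\in C_\alpha}\sum_{j\in C_{\hat\gamma}}d_is_{ij}d_j\,(u^*P_iu')(v'^*P_jv)=\frac{c_{\alpha\gamma}}{k_\alpha k_\gamma}\delta_{uu'}\delta_{vv'}+o(1).
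\]
For a self-dual edge the matrix is Hermitian. If also $\beta=1$, the covariance contains a second term with $u'$ and $v'$ exchanged, and a negligible diagonal correction. For $\beta=2$ and $e\ne\hat e$ the pseudo-covariances vanish.

By the central limit theorem and Proposition~\ref{prop:block}(i), the points and the matrices $U_\alpha^*B_{\alpha\gamma}U_{\hat\gamma}$ therefore converge jointly. The limits are the $x_j^\alpha$ and the corresponding sections of $(c_{\alpha\gamma}/(k_\alpha k_\gamma))^{1/2}\cG_{\alpha\gamma}$. Furthermore, $U_\alpha^*dU_\alpha-c_\alpha/k_\alpha\to0$ for $\alpha\in V_\ell$. All factors $k_\alpha$ in \eqref{eq:paths} cancel, and the non-zero spectrum of $\Theta_N^L$ converges in distribution to that of $(-1)^{\ell-1}T^L$. For even $\ell$ we remove the sign by negating all $\cG_e$ between the levels $\ell/2$ and $\ell/2+1$.

Encode a spectrum by the ordered sequences of its positive and of its negative eigenvalues, padded with zeros. By the Hoffman--Wielandt inequality this is a Lipschitz map from self-adjoint Hilbert--Schmidt operators to $l^2\times l^2$. Hence \eqref{eq:approx} shows that the spectra of $T_N$ and of $\Theta_N$ converge in distribution in $l^2\times l^2$ to that of $T$. For $\ell\ge2$ this holds jointly with the traces. This proves the convergence in distribution in \eqref{eq:pp}. It also proves that in \eqref{eq:F}, because
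\begin{equation}\label{eq:phi}
F_N(\zeta)=\Tr\phi(T_N),\qquad\phi(\mu):=\frac\mu{1-\zeta\mu}=\mu+\frac{\zeta\mu^2}{1-\zeta\mu}.
\end{equation}

\subsection{Moments}

Let $T_N'$ be the Hermitian matrix obtained from \eqref{eq:paths} by replacing each $D_\alpha$ by $D_\alpha^{>1}$. The rank of $T_N-T_N'$ is at most a constant times the total number of points $|x_j|\le1$ of the $X_\alpha$. The function $\phi$ has bounded variation on $\R$. So interlacing and \eqref{eq:phi} give
\[
|F_N(\zeta)|\le C_\zeta\big(\operatorname{rank}(T_N-T'_N)+|\Tr T_N'|+\hs{T_N'}^2\big).
\]
All moments of the right-hand side are bounded, by Lemma~\ref{lem:product} and Proposition~\ref{prop:block}(iv). This gives the convergence of moments in \eqref{eq:F}. The number of rescaled eigenvalues in a compact set is $O(\Im F_N(\ii))$, so the correlation measures converge as well. Theorem~\ref{thm:main} is proved. The argument applies equally to $\Theta_N$, so all conclusions hold with $\Theta_N$ in place of $T_N$.

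Part (i) of Corollary~\ref{cor} follows from $\|T_N\|\to\|T\|$. For part (ii) take $H=\left(\begin{smallmatrix}-A&B\\B^*&0\end{smallmatrix}\right)$. The only non-zero block of $\Theta_N$ is then $(N^{3/2}B^*A^{-1}B)^{-1}$. \qed

\section{Integral Representation and Its Limit}\label{sec:integral}

In this section we prove Theorem~\ref{thm:formula}.

\subsection{Finite \texorpdfstring{$N$}{N}}

The following lemma is the analogue of \cite[Lemma~2.1]{EK} for a ratio of determinants. We give a proof without anticommuting variables. A vector in $\C^K$ is identified with the diagonal matrix that is constant on each batch.

\begin{lemma}\label{lem:finite}
Let $H$ be Gaussian with $\beta=2$, and let $\mathbf t\in(0,\infty)^K$ and $\mathbf t'\in\C^K$. Then
\begin{equation}\label{eq:finite}
\E\frac{\det(\ii H+\mathbf t')}{\det(\ii H+\mathbf t)}=\int_{(0,\infty)^K}\oint\frac{\ee^{N(\frac12b\cdot Sb+\mathbf t'\cdot b)}}{\ee^{N(\frac12a\cdot Sa+\mathbf t\cdot a)}}\det[\delta_{ij}+a_is_{ij}b_j]\prod_{i=1}^KN\Big(\frac{a_i}{b_i}\Big)^N\frac{\dd b_i}{2\pi\ii b_i}\frac{\dd a_i}{a_i},
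\end{equation}
where each $b_i$ runs over an arbitrary circle around $0$.
\end{lemma}

\begin{proof}
Write $\det(\ii H+\mathbf t)^{-1}=\pi^{-KN}\int\ee^{-x^*(\ii H+\mathbf t)x}\dd x$ with $x=(x_1,\dots,x_K)\in(\C^N)^K$, and put $a_i=|x_i|^2/N$. A Gaussian shift gives
\[
\E\big[\ee^{-\ii x^*Hx}\det(\ii H+\mathbf t')\big]=\ee^{-\frac N2a\cdot Sa}\,\E\det(\ii H+R+\mathbf t'),
\]
where $R$ has the blocks $s_{ij}x_ix_j^*/N$. On polynomials, averaging over the shift by $\ii H$ is the operator $\exp(-\frac12\sum_{p,q}\E|h_{pq}|^2\,\partial_{pq}\partial_{qp})$. Since $\partial_{pq}\partial_{qp}\det=-\partial_{pp}\partial_{qq}\det$, we get
\[
\E\det(\ii H+R+\mathbf t')=\exp\Big(\frac1{2N}\sum_{i,j}s_{ij}\partial_{t_i'}\partial_{t_j'}\Big)\det(R+\mathbf t').
\]
We have $\det(R+\mathbf t')=\det[t_j'\delta_{ij}+a_is_{ij}]\prod_j(t_j')^{N-1}$. We insert $u^l=l!\oint(Nb)^{-l}\ee^{Nbu}\frac{\dd b}{2\pi\ii b}$ for $l=N-1,N$ and obtain
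\[
\det(R+\mathbf t')=\oint\ee^{N\mathbf t'\cdot b}\det[\delta_{ij}+a_is_{ij}b_j]\prod_j\frac{N!}{(Nb_j)^N}\frac{\dd b_j}{2\pi\ii b_j}.
\]
The differential operator multiplies this integrand by $\ee^{\frac N2b\cdot Sb}$. Finally, the radial part of $\pi^{-N}\dd x_i$ is $\frac{N^N}{(N-1)!}a_i^{N-1}\dd a_i$.
\end{proof}

\subsection{The reduced model}

By Theorem~\ref{thm:main} we may replace $H$ by any matrix with the same weighted critical graph. We take the Gaussian matrix whose batches are the critical vertices, with
\begin{equation}\label{eq:reduced}
s_{\alpha\hat\gamma}=\delta_{\alpha\gamma}+c_{\alpha\gamma}.
\end{equation}
Let $P_*$ be the projection onto the batches in $V_\ell$. In this model $\Theta_N=P_*T_NP_*$. Define
\[
Z_N(\zeta,\zeta'):=\E\frac{\det(1-\zeta'\Theta_N)}{\det(1-\zeta\Theta_N)},\qquad\Im\zeta>0,\quad\zeta'\in\C.
\]

\begin{proposition}\label{prop:Z}
For large $N$, the functions $Z_N$ and $Z$ continue analytically in $\zeta$ to a common neighbourhood of $\{\Im\zeta\ge0\}\setminus\{0\}$. There $Z_N\to Z$ locally uniformly in $(\zeta,\zeta')$.
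\end{proposition}

\begin{proof}
Let first $\zeta=\ii t$ with $t>0$, and $\zeta'=\ii t'$. We use Lemma~\ref{lem:finite} with $\mathbf t=N^{-(\ell+1)/2}tP_*+\eps(1-P_*)$, and with $\mathbf t'$ defined in the same way from $t'$. The norm of $P_*(\ii H+\mathbf t)^{-1}P_*$ is at most $N^{(\ell+1)/2}/t$. So the ratio in \eqref{eq:finite} is bounded uniformly in $\eps$, and its expectation tends to $Z_N(\zeta,\zeta')$ as $\eps\downarrow0$.

\emph{Step 1: Exact integration.} We have $s_{\alpha\gamma}\ne0$ only if $\gamma=\hat\alpha$ or $\lev(\alpha)+\lev(\gamma)=\ell$. Hence $S$ vanishes on $\hat\cI\times(\hat\cI\cup\cF)$. For $\iota\in\cI$, the variables $a_{\hat\iota}$ and $b_{\hat\iota}$ therefore enter the exponent linearly, with coefficients $-Nx_\iota$ and $Ny_\iota$. Here
\[
x_\iota:=(Sa+\mathbf t)_{\hat\iota},\qquad y_\iota:=(Sb+\mathbf t')_{\hat\iota}
\]
depend only on the variables indexed by $\cI$. The determinant is affine in the product $a_{\hat\iota}b_{\hat\iota}$, and
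\[
\int_0^\infty\oint\ee^{-Nxa+Nyb}(ab)^l\,N\Big(\frac ab\Big)^N\frac{\dd b}{2\pi\ii b}\frac{\dd a}a=\Big(\frac yx\Big)^N\frac1{(xy)^l},\qquad l=0,1.
\]
So these integrals produce the factors $(y_\iota/x_\iota)^N$ and set $a_{\hat\iota}=1/x_\iota$, $b_{\hat\iota}=1/y_\iota$ in the determinant. By the Schur complement formula the determinant becomes $\det M^N$, where
\[
M^N_{\alpha\gamma}=\delta_{\alpha\gamma}+a_\alpha s_{\alpha\gamma}b_\gamma-\sum_{\iota\in\cI}\frac{a_\alpha s_{\alpha\hat\iota}}{x_\iota}\,\frac{b_\gamma s_{\gamma\hat\iota}}{y_\iota},\qquad\alpha,\gamma\in\cI\cup\cF.
\]
We now put $\eps=0$. For large $N$ this is justified by the domination in Step 3, since $\eps>0$ only increases $x_\iota$ and $\mathbf t\cdot a$.

\emph{Step 2: Rescaling.} For $\alpha\in\cI$ substitute
\[
a_\alpha=N^{\lev(\alpha)-\frac{\ell+1}2}v_\alpha,\qquad b_\alpha=N^{\lev(\alpha)-\frac{\ell+1}2}w_\alpha,\qquad|w_\alpha|=1,
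\]
and take $|b_\nu|=1$ for $\nu\in\cF$. Then $x_\alpha=a_\alpha(1+\theta_\alpha(v,t)/N)$ and $y_\alpha=b_\alpha(1+\theta_\alpha(w,t')/N)$. Define
\[
\mathcal E_N(v,a,t):=\prod_{\alpha\in\cI}\Big(1+\frac{\theta_\alpha(v,t)}N\Big)^N\exp\Big(\frac12\sum_{\alpha,\gamma\in\cI}c_{\alpha\hat\gamma}v_\alpha v_\gamma+\sum_{\alpha\in\cI,\,\nu\in\cF}c_{\alpha\nu}v_\alpha a_\nu\Big)
\]
and the complex measure $\varrho_N(\dd a,\dd b):=N(a/b)^N\ee^{-N(a^2-b^2)/2}\frac{\dd b}{2\pi\ii b}\frac{\dd a}a$. We arrive at
\begin{equation}\label{eq:ZN}
Z_N=\int\frac{\mathcal E_N(w,b,t')}{\mathcal E_N(v,a,t)}\,N^{|\cI|}\det M^N\prod_{\alpha\in\cI}\frac{\dd w_\alpha}{2\pi\ii w_\alpha}\frac{\dd v_\alpha}{v_\alpha}\prod_{\nu\in\cF}\varrho_N(\dd a_\nu,\dd b_\nu).
\end{equation}
For $\alpha,\gamma,\iota\in\cI$ we have
\[
\frac{a_\alpha s_{\alpha\hat\iota}}{x_\iota}=\frac{\delta_{\alpha\iota}+N^{-1}c_{\alpha\iota}v_\alpha/v_\iota}{1+N^{-1}\theta_\iota(v,t)},\qquad a_\alpha s_{\alpha\gamma}b_\gamma=\frac{c_{\alpha\hat\gamma}v_\alpha w_\gamma}N .
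\]
Hence $NM^N_{\alpha\gamma}\to M_{\alpha\gamma}$ on $\cI\times\cI$. The entries of $M^N$ between $\cI$ and $\cF$ are $O(1/N)$, and its $\cF\times\cF$-block is $\diag(1+a_\nu b_\nu)$. Thus
\[
N^{|\cI|}\det M^N\longrightarrow\det M\prod_{\nu\in\cF}(1+a_\nu b_\nu).
\]
Uniformly in large $N$, the left-hand side is bounded by a fixed Laurent polynomial in $v$ and $(a_\nu)$.

By Laplace's method, $\int(a+1/a)^q|\varrho_N|$ is bounded for each $q$, and the part of this integral away from $(a,b)=(1,\pm1)$ tends to zero. The $\varrho_N$-mass near $(1,1)$ tends to $\frac12$. The factor $1+ab$ equals $2$ there and vanishes at $(1,-1)$. So the limit of \eqref{eq:ZN} is \eqref{eq:Z}, once the $v$-integral is dominated.

\emph{Step 3: Domination.} Extend $v$ to all critical vertices by $v_{\hat\alpha}=1/v_\alpha$ and $v_\nu=1$. Along any longest path, each of
\[
1/v_{\alpha_1},\quad v_{\alpha_1}/v_{\alpha_2},\quad\dots,\quad v_{\alpha_{\ell-1}}/v_{\alpha_\ell},\quad v_{\alpha_\ell}
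\]
is a monomial of $J_1$ with a positive coefficient. Every $v_\alpha^{\pm1}$ is thus a product of at most $\ell$ such monomials, and
\begin{equation}\label{eq:coercive}
J_1(v)\ge c\max_{\alpha\in\cI}\max(v_\alpha,1/v_\alpha)^{1/\ell}.
\end{equation}
For $N\ge N_0$ and $\theta\ge0$ we have $(1+\theta/N)^N\ge(1+\theta/N_0)^{N_0}$. Therefore
\begin{equation}\label{eq:dom}
|\mathcal E_N(v,a,t)|^{-1}\le C(1+J_1(v))^{-N_0}\prod_\nu(1+1/a_\nu)^{N_0}.
\end{equation}
For a large fixed $N_0$ this provides the required domination.

\emph{Step 4: Continuation.} Let $\tau=t^{2/(\ell+1)}$, and substitute
\begin{equation}\label{eq:homog}
v_\alpha\ \longrightarrow\ \tau^{\frac{\ell+1}2-\lev(\alpha)}v_\alpha
\end{equation}
in \eqref{eq:Z} and \eqref{eq:ZN}. Each monomial of $J_t$ becomes $\tau$ times the corresponding monomial of $J_1$. The new integrands are holomorphic in $\Re\tau>0$. Since $|1+\tau\theta/N|\ge1+\theta\Re\tau/N$, the bounds of Steps 2 and 3 hold locally uniformly there. The set $\{\Im\zeta\ge0\}\setminus\{0\}$ corresponds to $|\arg\tau|\le\pi/(\ell+1)\le\pi/3$. The identity theorem completes the proof.
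\end{proof}

We have $\partial_\zeta Z_N(\zeta,\zeta')|_{\zeta'=\zeta}=\E\Tr\phi(\Theta_N)$. By Section~\ref{sec:inverse} this tends to $\E\Tr\phi(T)$, which is also the limit of $\E F_N(\zeta)$ for the original matrix. So Proposition~\ref{prop:Z} gives \eqref{eq:mean}. The formula for the one-point function follows by Stieltjes inversion. \qed

\section{Dependence on the Variance Profile}\label{sec:classes}

In this section we prove Theorem~\ref{thm:classes}.

\subsection{A single longest path}

A \emph{polynomial ensemble} is a probability density on $\R^N$ of the form $\prod_{i<j}(\xi_j-\xi_i)\det[f_j(\xi_i)]$, with $\int|\xi|^l|f_j(\xi)|\dd\xi<\infty$ for $0\le l<N$. This class is closed under non-zero real dilations. It is also closed under $\xi\mapsto1/\xi$, which replaces $f_j(\xi)$ by $\xi^{-N-1}f_j(1/\xi)$ up to sign. If the eigenvalues of a Hermitian matrix $Y$ form a polynomial ensemble and $B$ is an independent complex Ginibre matrix, then so do the eigenvalues of $B^*YB$. This is \cite[Lemma~2]{FIL}, and the new functions are $\int_0^\infty\ee^{-a}f_j(\xi/a)\frac{\dd a}a$ up to scaling. Combining these facts, the same holds for $B^{-1}Y(B^*)^{-1}$.

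Suppose that there is only one longest path. It is then self-dual. In the model \eqref{eq:reduced} the non-zero block of $\Theta_N$ arises from a GUE matrix, or from its inverse, by the operations just listed. Its inverse eigenvalues $\xi_j$ therefore form a polynomial ensemble. Such an ensemble is determinantal, with a real kernel $\cK_N(x,y)$ that is a polynomial of degree less than $N$ in $x$ and reproduces all such polynomials.

We recall from \cite{DF} how the kernel is recovered from $Z_N$. Put $h(x)=\int\cK_N(x,y)(y-\zeta)^{-1}\dd y$ and $(\nabla p)(x)=\frac{p(x)-p(\zeta)}{x-\zeta}$. By Andr\'eief's identity, $Z_N=\E\prod_j\big(1+\frac{\zeta-\zeta'}{\xi_j-\zeta}\big)$ is the determinant of the map
\[
p\longmapsto p+(\zeta-\zeta')\big(\nabla p+p(\zeta)h\big)
\]
on polynomials of degree less than $N$. Since $\nabla$ is nilpotent, this determinant equals $1+(\zeta-\zeta')\sum_l(\zeta'-\zeta)^l(\nabla^lh)(\zeta)$. The sum is the Taylor series of $h(\zeta')$, so
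\[
\frac{Z_N(\zeta,x)-1}{\zeta-x}=\int\frac{\cK_N(x,y)}{y-\zeta}\,\dd y .
\]
By Stieltjes inversion, $\cK_N(x,y)=\Im Z_N(y,x)/(\pi(y-x))$ for almost all $y$. By Proposition~\ref{prop:Z} this converges to $\cK$ locally uniformly for $y\ne0$. The correlation measures converge to those of $\cX_S$, which has no point at $0$. This proves part (i).

We record a consequence. Let $0<|y|\le\frac12$ and $|\zeta'|=1$. After the substitution \eqref{eq:homog} in $Z(y,\zeta')$, we have $\Re\tau\ge|\tau|/2$ and the entries of $M$ are $O(1+|\tau|J_1(v))$. So \eqref{eq:coercive} gives $|Z(y,\zeta')|\le C\lvert\log|y|\rvert^{|\cI|}$. By Cauchy's formula in $\zeta'$, the same bound holds for $\cK(x,y)$ and $\partial_x\cK(x,y)$ when $|x|\le\frac12$. The two-point function near the origin is thus $O(|x-y|\,\lvert\log|x|\log|y|\rvert^{|\cI|})$, and
\begin{equation}\label{eq:repulsion}
\Prob\big(\cX_S([-\delta,\delta])\ge2\big)=o(\delta^2)\qquad\text{as }\delta\to0.
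\end{equation}

\subsection{Two ways to distinguish limits}

\begin{lemma}\label{lem:invariant}
Let $\beta=2$ and $\ell\ge2$. There are $C,\kappa>0$ such that
\[
\E\det(1-\ii tT)^{-1}\sim C\,t^{|\cI|/(\ell+1)}\exp\big(-\kappa t^{2/(\ell+1)}\big)\qquad\text{as }t\to\infty.
\]
In particular, $\ell$ and $|\cI|$ are determined by the law of $\cX_S$ up to dilation.
\end{lemma}

\begin{proof}
The ratio defining $Z_N(\ii t,0)$ has modulus at most $1$, and it is a continuous function of the spectrum in $l^2\times l^2$ and the trace. So the left-hand side equals $Z(\ii t,0)$.

For $t'=0$ we shrink the contours in \eqref{eq:Z} to $|w_\alpha|=\rho^{(\ell+1)/2-\lev(\alpha)}$ and let $\rho\to0$. Then $J_0(w)$, $\theta_\alpha(w,0)$ and $c_{\gamma\alpha}w_\gamma/w_\alpha$ are $O(\rho)$. The term $c_{\alpha\hat\gamma}v_\alpha w_\gamma$ survives only if $\lev(\gamma)=\frac{\ell+1}2$, and then $\lev(\alpha)<\lev(\gamma)$. Thus $M$ becomes triangular with diagonal entries $\theta_\alpha(v,t)$. With \eqref{eq:homog} we get
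\[
Z(\ii t,0)=\tau^{|\cI|}\int\ee^{-\tau J_1(v)}\prod_{\alpha\in\cI}\theta_\alpha(v,1)\frac{\dd v_\alpha}{v_\alpha},\qquad\tau=t^{2/(\ell+1)}.
\]
In the variables $\log v_\alpha$, the function $J_1$ is a positive combination of exponentials of linear forms. It is coercive by \eqref{eq:coercive}, so these forms span the dual space and the Hessian is positive definite. Laplace's method gives the claim with $\kappa=\min J_1$. Since $T$ is of trace class, $\det(1-\ii tT)$ is a function of $\cX_S$.
\end{proof}

\begin{lemma}\label{lem:parallel}
Let $\beta=2$ and $\ell\ge2$. Suppose that there are at least two longest paths, and that the longest paths differ only in their middle vertex, which is always self-dual. Then \eqref{eq:repulsion} fails.
\end{lemma}

\begin{proof}
Let $\alpha_1,\dots,\alpha_m$ be the vertices below the middle level. The operator $Y=\cD_{\alpha_1}\cG_{\alpha_1\alpha_2}\cdots\cD_{\alpha_m}$, without truncation, is Hilbert--Schmidt and almost surely has rank at least $2$. Let $y_{\nu j}$ be $Y$ applied to the $j$-th column of $\cG_{\alpha_m\nu}$. Then $T=\sum_{\nu\in\cF}\omega_\nu\sum_jy_{\nu j}y_{\nu j}^*/x_j^\nu$ with constants $\omega_\nu>0$, where the inner sum is a limit of truncations. We split $T=T^++T^{\rm r}$, where $T^+\ge0$ contains the terms with $0<x_j^\nu\le1$. Let $\cD_\nu^{\rm r}$ be the diagonal matrix of the remaining $1/x_j^\nu$, with its trace understood as a principal value.

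A sine process has a point in $(0,\delta)$ with probability $\delta/\pi+o(\delta)$. It has in addition a point in $(-\sqrt\delta,0)$ with probability $O(\delta^{3/2})$. By Proposition~\ref{prop:block} and Fatou's lemma, the number of its points in $[-1,1]$ has all moments. So does the norm $\tn\cdot$ of the part with $|x_j|>1$. We conclude that, with probability at least $c\delta^2$, two given sine processes each have a point in $(0,\delta)$ and $\tn{\cD_\nu^{\rm r}}\le\delta^{-2/3}$ for all $\nu\in\cF$.

Condition on sine processes with this property. By Lemma~\ref{lem:product}, $\|T^{\rm r}\|\le\delta^{-3/4}$ with conditional probability tending to one as $\delta\to0$. Moreover $T^+\ge c\delta^{-1}(yy^*+y'y'^*)$, where the pair $(y,y')$ has a fixed law and is almost surely linearly independent. So $T$ has two eigenvalues above $c'/\delta$ with probability at least $c'\delta^2$.
\end{proof}

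\subsection{Proof of the criterion}

Suppose first that $\fp$ and $\hat\fp$ are the only longest paths. Then $T/\omega_\fp$ does not depend on the weights. If $\fp=\hat\fp$, then $|\cI|=\lfloor\ell/2\rfloor$. Otherwise the levels at which the two paths differ form an interval, since switching between them at an intermediate common vertex would give a third path. By symmetry this interval is $\{m+1,\dots,\ell-m\}$ for some $0\le m<\ell/2$, and $|\cI|=\ell-m$. So $(\ell,|\cI|)$ determines the critical graph together with its reflection. Each of these graphs is realized by \eqref{eq:reduced}, and Lemma~\ref{lem:invariant} distinguishes the limits. This proves (iii) and the sufficiency in (ii).

Conversely, suppose that the zero pattern determines the limit up to dilation. Let $\fp$ be any longest path. Multiply $S_{C_\alpha C_{\hat\gamma}}$ by $\eps$ for every edge $\alpha\to\gamma$ outside $\fp\cup\hat\fp$, and call the resulting limit operator $T_\eps$. By \eqref{eq:T} we have $T_\eps\to T_0$ as $\eps\to0$, and $T_0$ belongs to a profile with critical graph $\fp\cup\hat\fp$. For $\eps>0$ the spectrum of $T_\eps$ has the law of that of $a_\eps T$, for some $a_\eps>0$. Since $\|T\|$ and $\|T_0\|$ lie in $(0,\infty)$, the numbers $a_\eps$ stay in a compact subset of $(0,\infty)$ as $\eps\to0$. Hence the process for $\fp\cup\hat\fp$ is a dilation of $\cX_S$. The number of critical vertices that are not self-dual is $2|\cI|$, so Lemma~\ref{lem:invariant} gives
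\begin{equation}\label{eq:cover}
\text{for every longest path $\fp$, each critical vertex that is not self-dual lies on $\fp$ or on $\hat\fp$.}
\end{equation}

Assume that there is a self-dual critical vertex. Follow a longest path up to this vertex and continue by reflection. This gives a self-dual longest path $\fp$. By \eqref{eq:cover}, any other longest path differs from $\fp$ only in a self-dual middle vertex. The process for $\fp$ alone satisfies \eqref{eq:repulsion}, and so does its dilation $\cX_S$. By Lemma~\ref{lem:parallel} there is no other longest path.

Now assume that there is no self-dual critical vertex. By \eqref{eq:cover} each level has one or two vertices. At a level with two vertices, every longest path differs from its own reflection. Fix a longest path $\fp$. If a longest path $\fq$ agrees with $\fp$ at such a level $j$, then $\hat\fq$ agrees with $\hat\fp$ there. This means that $\fq$ agrees with $\fp$ at level $\ell+1-j$.

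Suppose that $\fq\notin\{\fp,\hat\fp\}$. After exchanging $\fp$ and $\hat\fp$ if necessary, there are two-vertex levels $i<j$ such that $\fq$ agrees with $\fp$ at level $i$ and with $\hat\fp$ at level $j$. Follow $\fp$ up to level $i$, then $\fq$ up to level $j$, and then $\hat\fp$. This longest path agrees with $\fp$ at the first two-vertex level $j_0$, and with $\hat\fp$ at the last one, which is $\ell+1-j_0$. This contradicts the previous paragraph and completes the proof of Theorem~\ref{thm:classes}. \qed

\end{document}
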